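\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Number of subgroups]{A short proof of the sharp bound on the number of subgroups of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusari and Spiga proved that a finite group $R$ has fewer than $c\cdot|R|^{\frac{\log_2(|R|)}{4}}$ subgroups, where $c=7.3719\ldots$ is the optimal constant. We deduce this in a few lines from an exact formula, which writes the number of subgroups as a weighted count of sequences of elements. The only group theory needed is Lagrange's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $R$ is a finite group, $r$ is its order and $\mathrm{Sub}(R)$ is its set of subgroups. Every subgroup is generated by at most $\log_2(r)$ elements, whence $|\mathrm{Sub}(R)|\le r^{\log_2(r)}$. The exponent was lowered to $(1/4+o(1))\log_2(r)$ by Borovik, Pyber and Shalev~\cite[Corollary~1.6]{BPS}, and Spiga~\cite{Sp} gave the explicit estimate $7.3722\cdot r^{\log_2(r)/4+1.5315}$.

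For a prime $p$, set
\begin{equation}\label{eq:cp}
C(p):=\prod_{j\ge 1}\frac{1}{1-p^{-j}},\qquad c(p):=C(p)\sum_{k\in\mathbb{Z}}p^{-k^2}.
\end{equation}
The purpose of this note is to give a short proof of the following theorem of Fusari and Spiga~\cite{FS}.

\begin{theorem}\label{thrm:main}
Every finite group $R$ satisfies $|\mathrm{Sub}(R)|<c(2)|R|^{\frac{\log_2(|R|)}{4}}$.
\end{theorem}

Here $c(2)=7.3719\ldots$, and the elementary abelian $2$-groups of even rank show that no smaller constant works, see~\cite[Proposition~4.1]{PS}.

The proof in~\cite{FS} depends on the Classification of Finite Simple Groups and on computer calculations. The work closest to ours is the recent elementary proof of Palcoux and Spiga~\cite{PS}. They divide the subgroups into bands $2^k\le |H|<2^{k+1}$ and show that each $H$ in the $k$th band has many generating $k$-tuples. To do so, they build a tree by repeatedly adjoining an element outside the current subgroup, pad the short branches to depth $k$, check that every leaf generates $H$, and estimate the number of leaves with a lemma on rooted trees. A packing inequality then bounds the size of each band, and Poisson summation bounds the total.

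We also adjoin elements outside the current subgroup, we apply Lagrange's theorem along the resulting chain as in~\cite[Proposition~2.3]{PS}, and we arrive at the same Gaussian sum. The difference is that we never estimate how many generating tuples a subgroup has. Instead, each subgroup distributes a total weight of $1$ among its generating sequences, whatever their lengths. This gives an identity for $|\mathrm{Sub}(R)|$, Lemma~\ref{lemma:identity}, which can be bounded term by term. The bands, the padded tree, the lemma on rooted trees and the packing inequality are then all unnecessary. For the Gaussian sum we use $2uv\le u^2+v^2$ in place of Poisson summation.

The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:proof} and the Appendix, and it uses no result from the papers above. Section~\ref{sec:refinements}, which is not needed for Theorem~\ref{thrm:main}, shows that the same argument gives a bound attained by every elementary abelian $2$-group, and also gives the more general bound of~\cite{PS}.

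\section{Preliminaries}\label{sec:prelim}
Given a sequence $\mathbf{x}=(x_1,\ldots,x_k)$ of elements of $R$, we write $H_i:=\langle x_1,\ldots,x_i\rangle$ for $0\le i\le k$. We call $\mathbf{x}$ \emph{strict} if
$$1=H_0<H_1<\cdots<H_k,$$
and in this case we define its \emph{weight} to be
\begin{equation}\label{eq:weight}
w(\mathbf{x}):=\prod_{i=0}^{k-1}\frac{1}{|H_k|-|H_i|}.
\end{equation}
The empty sequence is strict and has weight $1$.

\begin{lemma}\label{lemma:identity}
We have $|\mathrm{Sub}(R)|=\sum_{\mathbf{x}}w(\mathbf{x})$, where $\mathbf{x}$ runs through the strict sequences of $R$.
\end{lemma}
\begin{proof}
Fix a subgroup $H$ of $R$. Pick elements of $H$ one at a time, each uniformly at random among those outside the subgroup generated by its predecessors, and stop as soon as $H$ is generated. The possible outcomes are exactly the strict sequences generating $H$. There are $|H|-|H_i|$ options for $x_{i+1}$, so the outcome $\mathbf{x}$ has probability $w(\mathbf{x})$. Hence the weights of the strict sequences generating $H$ add up to $1$. Now sum over $H$.
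\end{proof}

Weighting a sequence of choices by the probability of making them at random is a familiar counting device; for instance, it underlies Knuth's estimate for the size of a backtrack tree~\cite{Kn}. When $R$ is elementary abelian, Lemma~\ref{lemma:identity} is the usual count of subspaces by means of their ordered bases.

\subsection{The function $\vartheta(p,x)$}
For a prime $p$ and a real number $x$, we set
$$\vartheta(p,x):=\sum_{k\in\mathbb{Z}}p^{-(k-x)^2}.$$
Thus $c(p)=C(p)\vartheta(p,0)$ by~\eqref{eq:cp}. The next inequality is well known, see for instance~\cite[Lemma~3.2]{PS}. Its short proof involves no groups and is deferred to Section~\ref{sec:theta}.

\begin{lemma}\label{lemma:theta}
For every real number $x$, we have $\vartheta(p,x)\le\vartheta(p,0)$.
\end{lemma}

\section{Proof of Theorem~\ref{thrm:main}}\label{sec:proof}
Let $\mathbf{x}$ be a strict sequence of length $k$. By Lagrange's theorem, each index $|H_{i+1}:H_i|$ is at least $2$. Hence, for $0\le i<k$,
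$$|H_k|-|H_i|=|H_i|\,(|H_k:H_i|-1)\ge 2^i(2^{k-i}-1)=2^k-2^i,$$
and therefore
\begin{equation}\label{eq:weightbound}
w(\mathbf{x})\le\prod_{i=0}^{k-1}\frac{1}{2^k-2^i}=2^{-k^2}\prod_{j=1}^{k}\frac{1}{1-2^{-j}}<C(2)2^{-k^2}.
\end{equation}
Put $a:=\log_2(r)$. There are at most $r^k=2^{ak}$ strict sequences of length $k$. Thus Lemma~\ref{lemma:identity}, \eqref{eq:weightbound} and Lemma~\ref{lemma:theta} give
$$|\mathrm{Sub}(R)|<C(2)\sum_{k\ge0}2^{ak-k^2}=C(2)2^{\frac{a^2}{4}}\sum_{k\ge0}2^{-(k-a/2)^2}\le C(2)\vartheta(2,0)2^{\frac{a^2}{4}}=c(2)r^{\frac{\log_2(r)}{4}}.$$
This proves Theorem~\ref{thrm:main}.\qed

\section{Two refinements}\label{sec:refinements}
\subsection{The extremal groups}
Counting the strict sequences a little more carefully gives the following.

\begin{theorem}\label{thrm:exact}
We have
\begin{equation}\label{eq:exact}
|\mathrm{Sub}(R)|\le\sum_{k=0}^{\lfloor\log_2(r)\rfloor}\prod_{i=0}^{k-1}\frac{r-2^i}{2^k-2^i},
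\end{equation}
with equality if and only if $R$ is a (possibly trivial) elementary abelian $2$-group.
\end{theorem}
\begin{proof}
In a strict sequence, $|H_i|\ge 2^i$ and $x_{i+1}\notin H_i$. So the length $k$ is at most $\log_2(r)$, and there are at most $\prod_{i=0}^{k-1}(r-2^i)$ strict sequences of that length. Now~\eqref{eq:exact} follows from Lemma~\ref{lemma:identity} and the first inequality in~\eqref{eq:weightbound}.

If equality holds, then every strict sequence of length $1$ has weight $1$. This means that every non-identity element has order $2$, so $R$ is an elementary abelian $2$-group. Conversely, in such a group every strict sequence has $|H_i|=2^i$ for all $i$, and both estimates used are equalities.
\end{proof}

The right hand side of~\eqref{eq:exact} is strictly increasing in the integer $r$. Hence the elementary abelian group of order $2^m$ has more subgroups than any other group of order at most $2^m$. For $2$-groups, \eqref{eq:exact} is classical, see~\cite[Remark~4.3]{PS}. For arbitrary groups, the proof in~\cite{PS} gives the same sum with $r$ in place of each numerator $r-2^i$.

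\subsection{Subgroups containing a given subgroup}
Improving on Guerra, Mastrogiacomo and Spiga~\cite{GMS}, Palcoux and Spiga obtain Theorem~\ref{thrm:main} in the following more general form~\cite[Theorem~1.1 and Corollary~1.2]{PS}. Our argument covers it with only a change of notation.

\begin{theorem}\label{thrm:relative}
Let $T$ be a subgroup of $R$ of index $n$, and let $p$ be a prime such that $n$ has no prime divisor smaller than $p$. Then fewer than $c(p)n^{\frac{\log_p(n)}{4}}$ subgroups of $R$ contain $T$.
\end{theorem}
\begin{proof}
Set $H_i:=\langle T,x_1,\ldots,x_i\rangle$, call $\mathbf{x}$ strict if $T=H_0<\cdots<H_k$, and define $w(\mathbf{x})$ by~\eqref{eq:weight}. Starting the process in the proof of Lemma~\ref{lemma:identity} from $T$, we see that exactly $\sum_{\mathbf{x}}w(\mathbf{x})$ subgroups contain $T$. Each index $|H_{i+1}:H_i|$ is a divisor of $n$ greater than $1$, and so is at least $p$. Hence $|H_k|-|H_i|\ge|T|(p^k-p^i)$ and $w(\mathbf{x})<C(p)|T|^{-k}p^{-k^2}$. There are at most $r^k=|T|^kn^k$ strict sequences of length $k$. With $a:=\log_p(n)$, Lemma~\ref{lemma:theta} yields
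\[
\sum_{\mathbf{x}}w(\mathbf{x})<C(p)\sum_{k\ge0}p^{ak-k^2}\le C(p)p^{\frac{a^2}{4}}\vartheta(p,a/2)\le c(p)n^{\frac{\log_p(n)}{4}}.\qedhere
\]
\end{proof}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lemma:theta}}\label{sec:theta}
We use the standard idea of writing a Gaussian as the convolution of two Gaussians. Let
$$g(t):=\sum_{k\in\mathbb{Z}}p^{-2(t-k)^2},\qquad I:=\int_{\mathbb{R}}p^{-4t^2}\,dt.$$
The function $g$ is continuous with period $1$, and $0<I<\infty$. All terms below are positive, so sums and integrals may be interchanged. Using first the periodicity of $g$, and then the identity $2t^2+2(t+y)^2=4(t+y/2)^2+y^2$ with $y=x-k$, we get
$$\int_0^1g(t)g(t+x)\,dt=\int_{\mathbb{R}}p^{-2t^2}g(t+x)\,dt=\sum_{k\in\mathbb{Z}}\int_{\mathbb{R}}p^{-2t^2-2(t+x-k)^2}\,dt=I\,\vartheta(p,x).$$
Since $2g(t)g(t+x)\le g(t)^2+g(t+x)^2$ and $g$ has period $1$, the left hand side is at most $\int_0^1g(t)^2\,dt$, which is its value at $x=0$. Hence $\vartheta(p,x)\le\vartheta(p,0)$.\qed

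\end{document}
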